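\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\nenv}{\bar n_{\mathrm{env}}}

\begin{document}

\title{Nested interferometry without ground state cooling:\\ photon--mirror entanglement at arbitrary temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nested interferometry places a weakly coupled mirror in superposition with a single photon, and has been thought to require ground state cooling. We show that cooling is needed neither to create the photon--mirror entanglement nor to verify it. For every initial state and coupling, the entanglement lasts for exactly $\hbar Q_m/k_BT_{\mathrm{env}}$, the longest time the environment allows. We give interference tests that certify it with a number of runs that does not grow with the initial phonon number $\bar n$. Any scheme that displaces the mirror along a single line in phase space needs a number of runs at least proportional to $\bar n$.
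\end{abstract}

\section{Introduction}

A single photon reflecting from a movable mirror offers a direct route to superpositions of massive objects \cite{Bose,Marshall}. Nested interferometry \cite{PepperPRL} removes the need for strong coupling in such experiments. Temperature has remained an obstacle. Pepper \emph{et al.} \cite{PepperNJP} analysed the scheme to lowest order in the coupling, found that thermal motion swamps the postselected signal, and concluded that the initial phonon number must satisfy $\bar n\ll1$.

Other work on hot oscillators has met related difficulties. Revivals of interference survive at high temperature, but do not by themselves demonstrate a quantum effect \cite{Bernad,Armata}. Entanglement can exist at any temperature \cite{Ferreira}, but becomes hard to detect. The violation of a recent spin--oscillator witness falls as $1/(2\bar n+1)$ \cite{Prem25}, and in its all-orders version the violation is lost at large $\bar n$ \cite{Prem26}. A recent qubit-based interference protocol tolerates substantial thermal occupation, but needs ultrastrong coupling \cite{Dupont}. The closest positive results concern intense light in the linearized, Gaussian regime. There entanglement is known to be robust against thermal noise \cite{Miao} and to have no threshold in the initial occupation \cite{HeReid,Kiesewetter}.

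Here we treat a single photon to all orders in the coupling $\kappa$, with no restriction on $\kappa^2\bar n$. We obtain four results.
\begin{enumerate}
\item The nested interferometer entangles photon and mirror for every initial state. The negativity has a lower bound independent of that state, and the entanglement ends at a time $\tau_*$ that no other preparation can exceed (Sec.~\ref{sec:temp}).
\item The unmodified interferometer certifies the entanglement from photon counts, for delays up to about $\tau_*/2$ (Sec.~\ref{sec:outer}).
\item With a switchable interaction, a three-branch interferometer certifies it up to $\tau_*[1-O(\kappa^2)]$ (Sec.~\ref{sec:three}).
\item Both tests need $O(\kappa^{-2})$ runs, which is the optimal scaling. Schemes with collinear displacements, such as those of \cite{Bose,Marshall,Ferreira,Prem25,Prem26}, need $\Omega(\bar n\kappa^{-2})$ runs at the same displacement size, whatever is measured (Sec.~\ref{sec:runs}).
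\end{enumerate}
We then apply these results to the devices and decoherence mechanisms of \cite{PepperNJP}.

\section{Nested interferometry}

The cavity mode $a$ and the mechanical mode $c$ have the Hamiltonian
\begin{equation}
\mathcal H=\hbar\omega_o a^\dagger a+\hbar\omega_m c^\dagger c-\hbar g\,a^\dagger a\,(c+c^\dagger).
\end{equation}
We set $\kappa=g/\omega_m$ and work in the frame rotating with the free motion. The displacement operators $D(\xi)=e^{\xi c^\dagger-\xi^*c}$ obey
\begin{equation}
D(\xi)D(\xi')=e^{i\im(\xi\xi'^*)}D(\xi+\xi').\label{weyl}
\end{equation}
A photon that stays in the cavity for a time $t=\theta/\omega_m$ acts on the mirror with \cite{Bose}
\begin{align}
U(\theta)&=e^{i\kappa^2(\theta-\sin\theta)}D(\alpha(\theta))
=e^{i\kappa^2\theta}D(\kappa e^{i\theta})D(-\kappa),\label{U}\\
\alpha(\theta)&=\kappa(e^{i\theta}-1).\nonumber
\end{align}

The apparatus is that of \cite{PepperPRL,PepperNJP}. An inner interferometer holds the optomechanical cavity A in one arm and a rigid cavity B in the other. Both have energy decay rate $\Gamma_c$. A photon leaves its dark port at phase $\theta$ with the operator amplitude $\sqrt{w(\theta)}K(\theta)$, where
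\begin{equation}
K(\theta)=\frac{U(\theta)-1}{2},\qquad w(\theta)=\frac{\Gamma_c}{\omega_m}e^{-\Gamma_c\theta/\omega_m}.
\end{equation}
We keep only the first mechanical period, $0\le\theta<2\pi$, and write $w_0=w(2\pi)$.

An outer interferometer splits the photon into an early and a late component. The early component passes through the inner interferometer, while the late component $\ket L$ waits in a delay line. This step is described by
\begin{equation}
V=\frac1{\sqrt2}\Big[\ket L\otimes1+\int_0^{2\pi}d\theta\,\sqrt{w(\theta)}\,\ket\theta\otimes K(\theta)\Big],
\end{equation}
with $\langle\theta|\theta'\rangle=\delta(\theta-\theta')$. The mirror then evolves under a channel $\E$ for a delay $\tau$, chosen to be a whole number of periods. If its initial state is $\rho$, the joint state after the delay is
\begin{equation}
R=(\mathrm{id}\otimes\E)\big(V\rho V^\dagger+\ket\varnothing\bra\varnothing\otimes\rho_\varnothing\big),
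\end{equation}
where the second term collects the discarded events.

We consider damping and diffusion, for which
\begin{equation}
\Tr[D(\xi)\E(X)]=e^{-y|\xi|^2}\Tr[D(\mu\xi)X],\qquad 0<\mu\le1.\label{channel}
\end{equation}
A Markovian bath with occupation $\nenv$ and energy damping rate $\gamma_m=\omega_m/Q_m\ll\omega_m$ gives
\begin{equation}
\mu=e^{-\gamma_m\tau/2},\qquad y=(1-\mu^2)(\nenv+\tfrac12).\label{bath}
\end{equation}
As in \cite{PepperNJP}, the photon enters the cavity at a definite time, and decoherence during the short passes through the cavity is neglected. Finite pulses are treated in Sec.~\ref{sec:pulse}.

\subsection{Finite device temperature}\label{sec:temp}

We first recall the limit set by the environment \cite{Holevo}. Suppose the mirror is measured in the coherent state basis, with outcome $\beta$, and then prepared in $\ket{\mu\beta}$. This realizes Eqn.~\ref{channel} with $y$ equal to
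\begin{equation}
y_c=\frac{1+\mu^2}{2}.
\end{equation}
Adding random displacements gives any larger $y$. So for $y\ge y_c$ the mirror ends up separable from every probe, however the two were prepared. We will show that $R$ is entangled for all $y<y_c$.

The calculation rests on one identity. Using Eqns.~\ref{weyl} and \ref{channel},
\begin{align}
G(\xi,\xi')&\equiv\Tr\big[D(\xi)^\dagger D(\xi')\,\E\big(D(\mu\xi)\rho D(\mu\xi')^\dagger\big)\big]\nonumber\\
&=e^{-i\im(\xi\xi'^*)-y|\xi-\xi'|^2}\Tr\big[D(\mu\xi')^\dagger D(\mu\xi'-\mu\xi)D(\mu\xi)\rho\big]\nonumber\\
&=\exp\big[-y|\xi-\xi'|^2-2iy_c\im(\xi\xi'^*)\big].\label{G}
\end{align}
The three displacements in the second line form a closed loop, and their product is the number $e^{-i\mu^2\im(\xi\xi'^*)}$. The initial state therefore drops out.

To use this, define a filter acting on the photon alone:
\begin{equation}
Z=\Big(\frac4{w_0}+2\pi\Big)^{-1/2}\int_0^{2\pi}d\theta\,e^{-i\kappa^2\theta}\ket\theta\Big(\frac{2}{\sqrt{w(\theta)}}\bra\theta+\bra L\Big).
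\end{equation}
The two terms of the integral have norms $2/\sqrt{w_0}$ and $\sqrt{2\pi}$ and act on orthogonal inputs, so $\|Z\|\le1$. By Eqn.~\ref{U}, $ZRZ^\dagger=p_0R'$, where $p_0=\pi w_0/(4+2\pi w_0)$ and
\begin{equation}
R'=\iint\frac{d\theta\,d\theta'}{2\pi}\ket\theta\bra{\theta'}\otimes\E\big(D(\kappa e^{i\theta})\rho'D(\kappa e^{i\theta'})^\dagger\big),
\end{equation}
with $\rho'=D(-\kappa)\rho D(\kappa)$.

Let $\xi_\theta=\kappa e^{i\theta}/\mu$, and for each integer $k\ge1$ define the isometry
\begin{equation}
J_k=\int_0^{2\pi}\frac{d\theta}{\sqrt{2\pi}}\,e^{-ik\theta}\ket\theta\otimes D(\xi_\theta)^\dagger .
\end{equation}
Denoting transposition of the photon by $T$, we have
\begin{equation}
G_k\equiv\Tr\big[J_kJ_k^\dagger R'^{\,T}\big]=\iint\frac{d\theta\,d\theta'}{(2\pi)^2}e^{-ik(\theta-\theta')}G(\xi_\theta,\xi_{\theta'}).
\end{equation}
Since $J_kJ_k^\dagger$ is a projector, a negative $G_k$ proves entanglement \cite{Peres}. With $q=\kappa^2/\mu^2$ and $\Delta=\theta-\theta'$, Eqn.~\ref{G} reads
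\begin{equation}
G(\xi_\theta,\xi_{\theta'})=e^{-2qy}\exp\big[q(y-y_c)e^{i\Delta}+q(y+y_c)e^{-i\Delta}\big].
\end{equation}
The coefficient of $e^{ik\Delta}$ is
\begin{equation}
G_k=e^{-2qy}\,[q(y-y_c)]^k\sum_{l=0}^\infty\frac{(-z)^l}{l!\,(k+l)!},\qquad z=q^2(y_c^2-y^2).
\end{equation}
Take $y<y_c$ and any odd $k$ with $k+1>z$. The series alternates and its terms decrease, so its sum is at least $[1-z/(k+1)]/k!>0$. Hence $G_k<0$.

Thus, \emph{for every initial state and every $\kappa>0$, the state $R$ is entangled if and only if $y<y_c$.}

The same calculation bounds the amount of entanglement. The negativity \cite{Vidal} is $\mathcal N(R)=\sup_{0\le P\le1}(-\Tr[PR^T])$. Choosing $P=Z^TJ_1J_1^\dagger Z^*$ gives, for $y<y_c$,
\begin{equation}
\mathcal N(R)\ge p_0\,q\,e^{-2qy}(y_c-y)\Big(1-\frac z2\Big).\label{neg}
\end{equation}
For weak coupling and $\mu\approx1$, the right side is approximately $p_0\kappa^2(1-y)$. It is unchanged as $\bar n\to\infty$.

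For the bath of Eqn.~\ref{bath}, the condition $y<y_c$ is $e^{\gamma_m\tau}<1+1/\nenv=e^{\hbar\omega_m/k_BT_{\mathrm{env}}}$. The entanglement therefore lasts exactly until
\begin{equation}
\tau_*=\frac{\hbar Q_m}{k_BT_{\mathrm{env}}}.\label{life}
\end{equation}
Neither precooling nor stronger coupling can extend this time.

\subsection{Outer interferometer}\label{sec:outer}

After the delay, the late component passes through the inner interferometer and is recombined with the early one. We count photons at the dark port of the outer interferometer and record their phase $\theta$. With overall efficiency $\eta$, the probability density is $p(\theta)=\eta\Tr[F(\theta)RF(\theta)^\dagger]$, where
\begin{equation}
F(\theta)=\frac1{\sqrt2}\big[\bra\theta\otimes1-\sqrt{w(\theta)}\,\bra L\otimes K(\theta)\big].
\end{equation}
We define a normalized count and a weighted total:
\begin{equation}
d(\theta)=\frac{16\,p(\theta)}{\eta\,w(\theta)},\qquad
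N_{\mathrm{obs}}=\frac1{2\pi\kappa^2}\int_0^{2\pi}d\theta\,\cos^2\frac\theta2\;d(\theta).\label{Nobs}
\end{equation}
From here on we assume $\kappa\le1/3$.

\subsubsection{Predicted counts}

Write $\E(X)=\Tr_{\mathrm{env}}[WXW^\dagger]$ with $W$ an isometry. Then $FWV=\frac12\sqrt w\,(WK-KW)$. The constant in $K$ cancels, leaving
\begin{equation}
d(\theta)=\big\|[WD(\alpha)-D(\alpha)W]\rho^{1/2}\big\|_2^2=2-2\re\Tr\big[D(\alpha)^\dagger\E(D(\alpha)\rho)\big],\label{dexact}
\end{equation}
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. By Eqn.~\ref{channel}, the trace is $e^{-y|\alpha|^2}\Tr[D((1-\mu)\alpha)\rho]$. For a thermal state of occupation $\bar n$ this gives
\begin{equation}
d(\theta)=2\big(1-e^{-N|\alpha(\theta)|^2}\big),\qquad N=y+(1-\mu)^2(\bar n+\tfrac12).\label{N}
\end{equation}
Since $d\le2N|\alpha|^2=8N\kappa^2\sin^2(\theta/2)$, we obtain $N_{\mathrm{obs}}\le N$.

The initial temperature enters only at second order in the damping. With no precooling at all, $\bar n=\nenv$ and
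\begin{equation}
N=(2\nenv+1)(1-e^{-\gamma_m\tau/2})\approx\tau/\tau_*,
\end{equation}
where the approximation holds for $\nenv\gg1$ and $\tau\lesssim\tau_*$.

This explains why our conclusion differs from that of \cite{PepperNJP}. The thermal events found there do dominate the inner dark port, and they prevent the heralding of a pure one-phonon state. But their amplitudes are the same in the early and late passes, so they cancel at the outer dark port.

\subsubsection{Counts for a separable state}

We now drop all assumptions about $\rho$, $\E$ and the early pass. Suppose only that photon and mirror are separable at the end of the delay, and that $\ket L$ has probability $1/2$.

Consider one pure product component, with photon amplitudes $\ell$ on $\ket L$ and $e(\theta)$ on $\ket\theta$, and mirror state $\ket\psi$. Its count density is $\frac\eta2\|(e-\sqrt w\,\ell K)\psi\|^2$. The early amplitude cannot cancel the part of $K\ket\psi$ orthogonal to $\ket\psi$. The density is therefore at least $\eta w|\ell|^2v(\theta)/8$, where
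\begin{equation}
v(\theta)=1-|\bra\psi D(\alpha(\theta))\ket\psi|^2.
\end{equation}
It follows that $d(\theta)\ge\overline{v(\theta)}$. The bar is an average over the components with the weights $2|\ell|^2$, which do not depend on $\theta$.

Squeezing can make $v$ small at one phase, but not at both $\theta$ and $\theta+\pi$. We quantify this with an uncertainty relation for unitaries of the kind given in \cite{Massar}, used as an entanglement criterion in the manner of \cite{Hofmann}.

For $0<\theta<\pi$, let $D_1,v_1$ refer to $\theta$ and $D_2,v_2$ to $\theta+\pi$. We have $\alpha(\theta)\alpha(\theta+\pi)^*=-i\Phi$ with $\Phi=2\kappa^2\sin\theta$. By Eqn.~\ref{weyl}, the numbers $\langle D_1^\dagger D_2\rangle$ and $\langle D_2D_1^\dagger\rangle$ lie on two rays from the origin separated by the angle $2\Phi$. By the Cauchy--Schwarz inequality, both are within $\sqrt{v_1v_2}$ of the point $\langle D_1\rangle^*\langle D_2\rangle$. One of the rays makes an angle of at least $\Phi$ with that point, so
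\begin{equation}
\sqrt{v_1v_2}\ge\sin\Phi\,\sqrt{(1-v_1)(1-v_2)}\ge\sin\Phi\,[1-\max(v_1,v_2)].
\end{equation}

Put $c_1=\cos(\theta/2)$, $c_2=\sin(\theta/2)$ and $I=c_1^2v_1+c_2^2v_2$. Then
\begin{equation}
I\ge2c_1c_2\sqrt{v_1v_2}\ge2c_1c_2\sin\Phi\Big[1-\frac{I}{\min(c_1^2,c_2^2)}\Big].
\end{equation}
Because $\sin\Phi\le4\kappa^2c_1c_2$, the coefficient of $-I$ on the right is at most $8\kappa^2$. Concavity of the sine gives $\sin\Phi\ge\sin\theta\sin2\kappa^2$. Hence
\begin{equation}
I\ge\frac{\sin^2\theta\,\sin2\kappa^2}{1+8\kappa^2}.
\end{equation}
The integral in Eqn.~\ref{Nobs} is at least $\int_0^\pi\overline I\,d\theta$. Thus \emph{every separable state satisfies}
\begin{equation}
N_{\mathrm{obs}}\ge N_0\equiv\frac{\sin2\kappa^2}{4\kappa^2(1+8\kappa^2)}=\frac12-4\kappa^2+O(\kappa^4).\label{witness}
\end{equation}

An outer port darker than this certifies entanglement. By Eqn.~\ref{N} it is darker whenever $N<N_0$, which for an uncooled mirror means $\tau\lesssim\tau_*/2$. The constant $1/2$ cannot be raised, since the product state with $\ket\psi=\ket0$ and $e=\sqrt w\,\ell\langle K\rangle$ has $N_{\mathrm{obs}}\le1/2$.

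Like other entanglement witnesses, Eqn.~\ref{witness} assumes quantum mechanics and a calibrated readout. It does not exclude a wholly classical oscillator that obeys no uncertainty relation, and so it is consistent with \cite{Armata}.

\subsection{Three-branch interferometer}\label{sec:three}

The second half of the lifetime becomes accessible if the interaction can be switched on and off, for instance with a switchable input coupler. Split the photon equally into three branches $j=0,1,2$, which visit the cavity at times offset by a third of a period. Let $\zeta=e^{2\pi i/3}$ and $r=2\kappa$. Branch $j$ first applies $D(\mu r\zeta^j)$. After the delay it applies $D_j^\dagger$, where $D_j=D(r\zeta^j)$. Each step takes at most half a period, and the accompanying phases are common to all branches. Closed loops of this kind are well known to be insensitive to temperature \cite{Sorensen,Vacanti}. Here we use them to measure a partial transpose.

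For any joint state at the end of the delay, with blocks $R_{jl}=\bra jR\ket l$, define
\begin{equation}
Y_{jl}=\Tr[D_j^\dagger D_lR_{jl}].
\end{equation}
For a product state, $Y$ is the entrywise product of the photon's density matrix and a Gram matrix. So $Y\ge0$ for every separable state.

The photon's state after the readout is $\sigma_{jl}=\Tr[D_lD_j^\dagger R_{jl}]$. It differs from $Y$ only in the order of the displacements. With indices modulo 3, Eqn.~\ref{weyl} gives
\begin{equation}
Y_{j+1,j}=e^{-i\vartheta}\sigma_{j+1,j},\qquad\vartheta=\sqrt3\,r^2.
\end{equation}
Let $P_k$ be the probability of finding the photon in the output port $\ket{f_k}=\sum_j\zeta^{jk}\ket j/\sqrt3$. Then $\sum_j\sigma_{j+1,j}=\sum_k\zeta^kP_k$. Every separable state therefore satisfies
\begin{equation}
3\bra{f_1}Y\ket{f_1}=\sum_{k=0}^2X_kP_k\ge0,\qquad X_k=1+2\cos\Big[\frac{2\pi(k-1)}3-\vartheta\Big].\label{three}
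\end{equation}

For the state actually prepared, $Y_{jl}=G(r\zeta^j,r\zeta^l)/3$, and Eqn.~\ref{G} gives
\begin{equation}
\sum_kX_kP_k=1-e^{-3yr^2}\big[\cos(y_c\vartheta)+\sqrt3\sin(y_c\vartheta)\big].\label{threeval}
\end{equation}
Thus, \emph{for every initial state, Eqn.~\ref{three} is violated exactly when}
\begin{equation}
y<\frac{\ln[\cos(y_c\vartheta)+\sqrt3\sin(y_c\vartheta)]}{3r^2}=y_c-8y_c^2\kappa^2+O(\kappa^4).
\end{equation}
At weak coupling the test covers essentially the whole range in which entanglement can exist.

\subsection{Number of runs}\label{sec:runs}

We say that $\nu$ independent runs certify entanglement with error $\epsilon$ if two conditions hold. The predicted state must pass with probability at least $1-\epsilon$. Any separable state with the same input branch populations must pass with probability at most $\epsilon$.

\subsubsection{Upper bound}

Suppose each run yields a score in $[0,1]$ whose mean is at least $u$ for separable states, and at most $(1-\delta)u$ for the predicted state. Accept when the average score is below $(1-\delta/2)u$. The Chernoff bound limits false acceptance to $e^{-\nu u\delta^2/8}$. Bernstein's inequality gives the same limit on false rejection, since the variance of the score is at most its mean. It therefore suffices to take
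\begin{equation}
\nu\ge\frac{8\ln(1/\epsilon)}{u\,\delta^2}.\label{upper}
\end{equation}

In the nested interferometer, give an outer dark port count at phase $\theta$ the score $[w_0/w(\theta)]\cos^2(\theta/2)$, and give all other events zero. Eqns.~\ref{Nobs} and \ref{witness} yield
\begin{equation}
u=\frac\pi8\eta w_0\kappa^2N_0,\qquad\delta=1-\frac N{N_0}.
\end{equation}
In the three-branch interferometer, give port $k$ the score $(X_k-X_0)/(X_1-X_0)$, and give lost photons zero. These scores lie in $[0,1]$ because $\vartheta<\pi/3$. Eqns.~\ref{three} and \ref{threeval} yield
\begin{equation}
u=4\eta\kappa^2[1+O(\kappa^2)],\qquad\delta=y_c-y+O(\kappa^2).
\end{equation}
At a fixed margin $\delta$, both tests need $O(\kappa^{-2})$ runs, whatever the value of $\bar n$.

\subsubsection{Lower bound}

Consider any probe $\sum_j\psi_j\ket j$ whose branch $j$ applies $D(\alpha_j)$, up to a phase, to a thermal mirror. Let $A=\sum_j|\psi_j|^2|\alpha_j|^2$. Suppose the $\alpha_j$ are real multiples of one complex number. This is so whenever the mirror couples for a prescribed time to a single conserved observable, such as photon number or a spin component. It remains so with spin echo pulses.

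All the $D(\alpha_j)$ are then generated by one quadrature. In units where the vacuum variance is $1/2$, consider pure squeezed states $\ket s$ with variance $1/(4\bar n+2)$ in that quadrature and $\bar n+1/2$ in its conjugate. The thermal state is a Gaussian mixture of such states, with their centres spread along the squeezed quadrature. Each satisfies
\begin{equation}
|\bra sD(\alpha_j)\ket s|=e^{-|\alpha_j|^2/(4\bar n+2)}.
\end{equation}

Compare $\sum_j\psi_j\ket jD(\alpha_j)\ket s$ with the product state $\sum_j\psi_je^{i\varphi_j}\ket j\ket s$, where $\varphi_j=\arg\bra sD(\alpha_j)\ket s$. By Jensen's inequality their overlap is at least $f=e^{-A/(4\bar n+2)}$. The root fidelity $\|\sqrt{R_1}\sqrt{R_2}\|_1$ is jointly concave. So the full state has root fidelity at least $f$ with a separable state having the same branch populations. Later local decoherence preserves separability and cannot lower the fidelity.

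For $\nu$ copies the root fidelity is at least $f^\nu$. A test with both errors at most $\epsilon$ requires it to be at most $2\sqrt\epsilon$. Thus \emph{every collinear scheme needs}
\begin{equation}
\nu\ge\frac{2\bar n+1}{A}\ln\frac1{4\epsilon},\label{lower}
\end{equation}
even with arbitrary joint measurements on all copies of probe and mirror. For displacements no larger than ours, $A\le4\kappa^2$.

The nested interferometer escapes this bound because the photon's exit time places the displacements on a circle. The three-branch test places them on a triangle. If the $\alpha_j$ are not collinear, the argument still applies with coherent states in place of $\ket s$, and gives Eqn.~\ref{lower} without the factor $2\bar n+1$. The scaling $\kappa^{-2}$ is therefore optimal.

\subsection{Finite pulses and imperfections}\label{sec:pulse}

A passive cavity is loaded by a pulse of finite length $t_p$. Let its normalized amplitude be $h(t)\ge0$ on $[-t_p,0]$, and keep only light emitted after $t=0$. Then $K(\theta)=[U(\theta)B-b_0]/2$, where
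\begin{equation}
B=\int dt\,b(t)U_t,\qquad b_0=\int dt\,b(t)\le1,\qquad b(t)=\sqrt{\Gamma_c}\,e^{\Gamma_ct/2}h(t).
\end{equation}
Here $U_t$ is the one-photon propagator from $t$ to $0$. In Sec.~\ref{sec:temp} we need only replace $\bra L$ by $b_0\bra L$ in $Z$, and $\rho$ by $B\rho B^\dagger$. The lifetime is unchanged, and Eqn.~\ref{neg} is multiplied by the loading probability $\Tr[B\rho B^\dagger]$.

There is also a witness valid for any $B$. For a product state, $v(\theta)$ becomes $\|\chi\|^2-|\bra\psi D(\kappa e^{i\theta})\ket\chi|^2$, with $\ket\chi=D(-\kappa)B\ket\psi$. The last term equals $\bra{\psi,\chi}D\otimes D^\dagger\ket{\chi,\psi}$. The operator $D\otimes D^\dagger$ displaces the difference mode of the two copies by $\sqrt2\kappa e^{i\theta}$. Its average over $\theta$ has eigenvalues $e^{-\kappa^2}L_n(2\kappa^2)$, with $L_n$ the Laguerre polynomials. For $n\ge1$, the Laguerre equation gives
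\begin{equation}
\frac{d}{dx}\Big[L_n^2+\frac xnL_n'^{\,2}\Big]=\frac{2x-1}nL_n'^{\,2},
\end{equation}
so $|L_n(x)|\le1$ on $[0,1/2]$. Every separable state therefore satisfies
\begin{equation}
\int_0^{2\pi}\frac{d\theta}{2\pi}\,d(\theta)\ge(1-e^{-\kappa^2})P_A.\label{robust}
\end{equation}
Here $P_A=\overline{\|B\psi\|^2}$ is the probability that a late pulse sent to cavity A loads it. It can be measured by blocking the other paths.

For the predicted state, $U(\theta)B$ is a superposition of displacements by $\kappa(e^{i\theta}-e^{i\omega_mt})$. Each has mean square $2\kappa^2$ over $\theta$. Eqn.~\ref{N} and the triangle inequality bound the left side of Eqn.~\ref{robust} by $4N\kappa^2b_0^2$.

Let $\bar n'$ be the occupation of the thermal state $\E(\rho)$. Integrating the equation of motion for $U_t$ gives $\|(U_t-1)\E(\rho)^{1/2}\|_2\le gt_p\sqrt{2\bar n'+1}$. Hence $P_A\ge|\langle B\rangle|^2\ge b_0^2[1-(2\bar n'+1)g^2t_p^2]$. Thus entanglement is certified whenever
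\begin{equation}
N<\frac{1-e^{-\kappa^2}}{4\kappa^2}\big[1-(2\bar n'+1)g^2t_p^2\big],\label{pulse}
\end{equation}
or $\tau\lesssim\tau_*/4$ for short pulses.

The run counts of Sec.~\ref{sec:runs} refer to photons that are loaded. A short flat pulse has $b_0^2\approx\Gamma_ct_p$. Once $g\sqrt{\bar n'}$ exceeds $\Gamma_c$, Eqn.~\ref{pulse} calls for shorter pulses, and the efficiency of passive loading falls as $\bar n'^{-1/2}$.

A hot mirror also demands a better interferometer. Suppose the delay misses a whole number of periods by a small angle $\varepsilon$, or the outer arms differ by a small relative amplitude $\varepsilon$. To leading order, either error adds $(\bar n+\frac12)|\varepsilon|^2$ to $N$, so we need $|\varepsilon|\ll\bar n^{-1/2}$. Mechanical frequency noise acts like a timing error. These errors can hide entanglement but cannot imitate it, since the separable bounds hold for arbitrary $e(\theta)$ and $\ket\psi$. Detector dark counts likewise only make the test harder to pass.

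\section{Decoherence}

We now evaluate these results for the two devices proposed in \cite{PepperPRL,PepperNJP}, with no optical cooling (Tab.~\ref{tab}). Both have $\omega_m/\Gamma_c=3$, so $w_0\approx0.041$ and $p_0\approx0.030$.

\begin{table}[htb]
\centering
\caption{Devices in equilibrium at $T_{\mathrm{env}}=1$~mK. Run counts follow from Eqns.~\ref{upper} and \ref{lower} with $\epsilon=0.01$, $\eta=1$ and $A=4\kappa^2$.}\label{tab}
\medskip
\begin{tabular}{lcc}
\hline
 & 300 kHz device & 4.5 kHz device\\
\hline
Mass $m$ & 1 ng & 100 ng\\
$Q_m$ & $2\times10^4$ & $2\times10^6$\\
$\kappa$ & 0.001 & 0.005\\
$\bar n$ & 69 & 4600\\
Entanglement lifetime $\tau_*$ & 150 $\mu$s & 15 ms\\
Runs sufficient, nested, $\tau\approx\tau_*/4$ & $1.8\times10^{10}$ & $7.3\times10^8$\\
Runs sufficient, three-branch, $\tau\approx\tau_*/2$ & $3.7\times10^7$ & $1.5\times10^6$\\
Runs necessary, collinear, any $\tau$ & $1.1\times10^8$ & $3.0\times10^8$\\
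\hline
\end{tabular}
\end{table}

\subsection{Environmentally induced decoherence}

The bath increases $N$ at the rate $1/\tau_*$. For the 300~kHz device this is $6.5\times10^3$~s$^{-1}$, and for the 4.5~kHz device it is $65$~s$^{-1}$. The lifetimes of the uncooled devices equal the decoherence times quoted in \cite{PepperNJP} for devices cooled to the ground state. In both cases one period is about 2\% of $\tau_*$, which supports neglecting decoherence during the passes.

For the 4.5~kHz device, the three-branch test needs about 200 times fewer runs than any collinear scheme could. Our bound for the unmodified interferometer has a larger constant, and falls below the collinear limit only for $\bar n\gtrsim10^4$.

Passive loading has a modest cost. For the 300~kHz device, a flat pulse with $\Gamma_ct_p=1$ gives $b_0^2\approx0.62$, and the bracket in Eqn.~\ref{pulse} is $0.999$. For the 4.5~kHz device, $\Gamma_ct_p=0.2$ gives $b_0^2\approx0.18$ and a bracket of $0.92$. The tolerances are $|\varepsilon|\ll0.12$ and $|\varepsilon|\ll0.015$, respectively. The long, low-loss delay lines of the original proposal are still required.

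\subsection{Novel decoherence mechanisms}

The mechanisms considered in \cite{PepperNJP} damp $\bra x\rho\ket{x'}$ at a rate $\Gamma(x-x')$. At time $t$, the operator $D(\alpha)$ shifts the position by $2x_0\re(\alpha e^{-i\omega_mt})$, with $x_0=\sqrt{\hbar/2m\omega_m}$. It is therefore an eigenoperator of such a mechanism. When the mechanism acts alone, Eqn.~\ref{dexact} gives
\begin{equation}
d(\theta)=2-2\exp\Big[-\int_0^\tau dt\,\Gamma\big(2x_0\re[\alpha(\theta)e^{-i\omega_mt}]\big)\Big]
\end{equation}
for every initial state. Thus a hot mirror yields the same outer dark port signal as one in its ground state.

The shifts are at most $4\kappa x_0$, far below the localization lengths of interest. We may then put $\Gamma(x)=\Lambda x^2$, and $N$ grows at the additional rate $\dot N=2\Lambda x_0^2$.

\subsubsection{Gravitationally induced decoherence}

For the Di\'osi--Penrose mechanism \cite{Diosi,Penrose}, we use the model of \cite{PepperNJP}, with nuclei of mass $m_N$ treated as spheres of radius $a$. Expanding its energy to second order in the separation gives $\Lambda=4\pi Gmm_N/\hbar a^3$, where $G$ is now Newton's constant. We take tantalum with $a=7$~fm.

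For the 300~kHz device, $\dot N\approx4\times10^2$~s$^{-1}$. For the 4.5~kHz device, $\dot N\approx2.6\times10^4$~s$^{-1}$, far above the thermal rate. Radiation searches have since excluded so small a radius for the white noise model \cite{Donadi}. The interferometer would give an independent test at mechanical frequencies.

\subsubsection{Continuous spontaneous localization}

For this mechanism \cite{GPR}, the times $1/\Lambda x_0^2$ found in \cite{PepperNJP} are $10^7$~s and $1.5\times10^5$~s. They give $\dot N\approx2\times10^{-7}$~s$^{-1}$ for the 300~kHz device and $1.3\times10^{-5}$~s$^{-1}$ for the 4.5~kHz device. The bath hides both, with or without precooling.

\subsubsection{Quantum gravity}

For the model of Ellis \emph{et al.} \cite{Ellis}, the corresponding times are $7.1$~s and $1.1$~ms \cite{PepperNJP}. For the 300~kHz device, $\dot N\approx0.3$~s$^{-1}$. For the 4.5~kHz device, $\dot N\approx2\times10^3$~s$^{-1}$, which would destroy all entanglement after about $0.5$~ms. With the bath alone, the uncooled device would violate Eqn.~\ref{witness} up to about $7.6$~ms.

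\section{Conclusion}

Ground state cooling is not required to create or verify photon--mirror entanglement by nested interferometry. The entanglement has a lower bound independent of the initial state, and persists for the longest time that the bath permits. Counts at the outer dark port certify it over half of that time with instantaneous loading, and over about a quarter with short finite pulses. A three-branch test with a switchable interaction covers essentially all of it. The number of loaded photons has the optimal scaling with the coupling, and improves by a factor proportional to $\bar n$ on every scheme with collinear displacements. A cold environment is still needed, because it sets the lifetime, and the cost of omitting the cooling stage is an interferometric accuracy of order $\bar n^{-1/2}$.

\begin{thebibliography}{99}
\bibitem{Bose} S. Bose, K. Jacobs and P. L. Knight, Phys. Rev. A \textbf{59}, 3204 (1999).
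\bibitem{Marshall} W. Marshall, C. Simon, R. Penrose and D. Bouwmeester, Phys. Rev. Lett. \textbf{91}, 130401 (2003).
\bibitem{PepperPRL} B. Pepper, R. Ghobadi, E. Jeffrey, C. Simon and D. Bouwmeester, Phys. Rev. Lett. \textbf{109}, 023601 (2012).
\bibitem{PepperNJP} B. Pepper, E. Jeffrey, R. Ghobadi, C. Simon and D. Bouwmeester, New J. Phys. \textbf{14}, 115025 (2012).
\bibitem{Bernad} J. Z. Bern\'ad, L. Di\'osi and T. Geszti, arXiv:quant-ph/0604157 (2006).
\bibitem{Armata} F. Armata, L. Latmiral, I. Pikovski, M. R. Vanner, \v C. Brukner and M. S. Kim, arXiv:1604.05679 (2016).
\bibitem{Ferreira} A. Ferreira, A. Guerreiro and V. Vedral, arXiv:quant-ph/0504186 (2005).
\bibitem{Prem25} G. Premawardhana, D. P. Bowman and J. M. Taylor, arXiv:2503.09990 (2025).
\bibitem{Prem26} G. Premawardhana, J. Beaumariage, M. V. G. Dutt, D. Pekker, T. Purdy and J. M. Taylor, arXiv:2603.16487 (2026).
\bibitem{Dupont} J. P. Dupont, L. van Everdingen, T. H. Oosterkamp and L. Rademaker, arXiv:2611.22428 (2026).
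\bibitem{Miao} H. Miao, S. Danilishin and Y. Chen, arXiv:0908.1053 (2009).
\bibitem{HeReid} Q. Y. He and M. D. Reid, arXiv:1211.1779 (2012).
\bibitem{Kiesewetter} S. Kiesewetter, Q. Y. He, P. D. Drummond and M. D. Reid, arXiv:1312.6474 (2013).
\bibitem{Holevo} A. S. Holevo, Probl. Inf. Transm. \textbf{44}, 171 (2008).
\bibitem{Peres} A. Peres, Phys. Rev. Lett. \textbf{77}, 1413 (1996).
\bibitem{Vidal} G. Vidal and R. F. Werner, Phys. Rev. A \textbf{65}, 032314 (2002).
\bibitem{Massar} S. Massar and P. Spindel, Phys. Rev. Lett. \textbf{100}, 190401 (2008).
\bibitem{Hofmann} H. F. Hofmann and S. Takeuchi, Phys. Rev. A \textbf{68}, 032103 (2003).
\bibitem{Sorensen} A. S\o rensen and K. M\o lmer, Phys. Rev. A \textbf{62}, 022311 (2000).
\bibitem{Vacanti} G. Vacanti, R. Fazio, M. S. Kim, G. M. Palma, M. Paternostro and V. Vedral, arXiv:1108.0701 (2011).
\bibitem{Diosi} L. Di\'osi, Phys. Rev. A \textbf{40}, 1165 (1989).
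\bibitem{Penrose} R. Penrose, Gen. Relativ. Gravit. \textbf{28}, 581 (1996).
\bibitem{Donadi} S. Donadi, K. Piscicchia, C. Curceanu, L. Di\'osi, M. Laubenstein and A. Bassi, Nat. Phys. \textbf{17}, 74 (2021).
\bibitem{GPR} G. C. Ghirardi, P. Pearle and A. Rimini, Phys. Rev. A \textbf{42}, 78 (1990).
\bibitem{Ellis} J. Ellis, S. Mohanty and D. V. Nanopoulos, Phys. Lett. B \textbf{221}, 113 (1989).
\end{thebibliography}

\end{document}
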